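\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand\bC{{\mathbb C}}
\newcommand\bG{{\mathbb G}}
\newcommand\bN{{\mathbb N}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bZ{{\mathbb Z}}

\newcommand\cA{{\mathcal A}}
\newcommand\cC{{\mathcal C}}
\newcommand\cL{{\mathcal L}}
\newcommand\cO{{\mathcal O}}
\newcommand\cV{{\mathcal V}}

\newcommand\fg{{\mathfrak g}}
\newcommand\fk{{\mathfrak k}}
\newcommand\fp{{\mathfrak p}}
\newcommand\ft{{\mathfrak t}}

\newcommand\diag{\operatorname{diag}}
\newcommand\gen{\operatorname{gen}}
\newcommand\ind{\operatorname{ind}}
\newcommand\rk{\operatorname{rk}}
\newcommand\supp{\operatorname{supp}}
\newcommand\tr{\operatorname{tr}}
\newcommand\CH{\operatorname{CH}}

\title[Cohomology of complete symmetric varieties]
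{Generators and relations for the cohomology of complete symmetric
varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the wonderful compactification of a complex adjoint
symmetric space $G/K$, with no restriction on the rank. We present
the rational cohomology ring of $X$, and its equivariant analogue, by
generators and relations, and we determine a minimal system of
generators. For spaces of minimal rank, such a system consists of Chern
classes of explicit equivariant vector bundles, and its cardinality is
the Picard number of the associated toric variety. This answers a
question of Brion. The presentation holds for all smooth complete
toroidal embeddings of wavefront spherical homogeneous spaces.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a complex semisimple adjoint group, $K$ the fixed point
subgroup of an involution $\theta$, and $X$ the wonderful
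compactification of $G/K$, constructed by De Concini and Procesi
\cite{DP83} for the needs of enumerative geometry. Which classes are
needed to generate the cohomology ring of $X$, and which relations do
they satisfy?

\medskip

This question was asked by Brion \cite{Br04} for the spaces of minimal
rank, those with $\rk(G/K)=\rk(G)-\rk(K)$. He observed that Chern
classes of equivariant vector bundles span the rational cohomology,
whereas a minimal system of ring generators was missing. Brion and
Joshua \cite{BJ08} raised the problem of generators and relations
again, for equivariant cohomology.

\medskip

Descriptions of another kind are available. Bifet, De Concini and
Procesi \cite{BDP90} identified the equivariant cohomology of a
complete symmetric variety with a Stanley--Reisner algebra whose
coefficients vary with the orbit. The same ring is described by
restriction to fixed points or to toric subvarieties in \cite{LP90},
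\cite{Br97} and \cite{BJ08}. For group compactifications, Strickland
\cite{St06} obtained an explicit direct sum decomposition; analogues
in $K$-theory are found in \cite{Um07} and \cite{BC16}. Complete
quadrics are studied in \cite{DGMP88}.

\medskip

Here we answer the question for all symmetric spaces. Let
$X_1,\ldots,X_r$ be the boundary divisors of $X$. Each $X_i$ is fibered
over a flag variety $G/Q_i$, where $Q_i$ is opposite to $\theta(Q_i)$.
The preimages of the Schubert varieties are subvarieties of $X$; we
call their classes the {\it boundary Schubert classes}. Put
$K_i:=K\cap Q_i$ and consider the finite-dimensional graded
$\bQ$-algebras
$$
\bar A:=H^*(BK)/(H^{>0}(BG)),\qquad
\bar A_i:=H^*(BK_i)/(H^{>0}(BK)).
$$
We give degree $d$ to $H^{2d}$, and we denote by $h_i(t)$ the Hilbert
series of $\bar A_i$. For a graded algebra $R$, let $\gen(R)$ be the
sum of the monomials $t^{\deg(g)}$, where $g$ runs over a minimal
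system of homogeneous generators.

\begin{theorem}\label{main}
Let $X$ be the wonderful compactification of a complex adjoint
symmetric space $G/K$, and let $B$ be a Borel subgroup of $G$.

\noindent
(i) The ring $H^*(X,\bZ)$ is generated by the boundary Schubert
classes and the classes of the closures of $B$-orbits in $G/K$.

\noindent
(ii) The ring $H^*_G(X,\bQ)$ is an algebra over $H^*(BK,\bQ)$, with one
generator for each boundary Schubert class, and with explicit defining
relations which are linear or quadratic in these generators. The ring
$H^*(X,\bQ)$ is obtained by imposing $\rk(G)$ further explicit
relations.

\noindent
(iii) If $G/K$ is irreducible, then
$$
\gen H^*(X,\bQ)=\gen(\bar A)+t\sum_{i=1}^r h_i(t)-\sum_{d\in D}t^d,
$$
where $D$ is the list of degrees of the basic invariants $f$ of $G$
such that $\theta(f)=-f$, except that the degree $2n+1$ is omitted for
$PSL_{2n+1}/PSO_{2n+1}$.
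\end{theorem}

The relations are written out in 2.2 and 2.4, and a minimal system of
generators is specified in Theorem \ref{sym}. In the setting of Brion's
question, the answer takes a simple form.

\begin{corollary}\label{min}
If $G/K$ has minimal rank, then the minimal number of generators of
$H^*(X,\bQ)$ equals the Picard number of the toric variety whose fan
consists of the Weyl chambers of the restricted root system. The
generators may be chosen among the boundary Schubert classes, or among
the Chern classes of the equivariant vector bundles $\cV_i(\lambda)$
constructed in 1.4.
\end{corollary}

For example, the compactification of the group $PSL_n$ needs exactly
$2^n-n-1$ generators, and that of $E_8$ needs $881752$.

\medskip

We sketch the argument. The fiber of $X_i\to G/Q_i$ is the component of
the fixed locus of a one-parameter subgroup which attracts an open
subset of $X$. So its cohomology is a quotient of that of $X$, and this
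yields (i). Taking limits along the same one-parameter subgroups, we
recover the Stanley--Reisner algebra of \cite{BDP90}, and we find that
$H^*(BG)$ maps to it by Taylor expansion. Each coefficient ring is the
equivariant cohomology of the open $K$-orbit in a flag variety. If
these orbits are replaced with the whole flag varieties, then the
algebra has a basis of standard monomials with a quadratic
straightening law. The remaining $K$-orbits account for the linear
relations. Finally, (iii) comes down to the linear parts of the Taylor
expansions of the basic invariants, which are controlled by a Jacobian
determinant.

\medskip

The involution is only needed at the end. In Sections 1 and 2, we work
with any smooth complete toroidal embedding of a spherical homogeneous
space which is wavefront in the sense of Sakellaridis and Venkatesh
\cite{SV17}. Section 1 deals with the geometry of the boundary and with
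generators, and Section 2 with relations. Section 3 treats symmetric
spaces. Our results have two limitations: the relations and the minimal
generators are determined only over $\bQ$, and the spherical spaces
which are not wavefront, such as $SO_{2n+1}/GL_n$ for $n\ge2$, are not
covered.

\section{The boundary of a wavefront variety}

\subsection{}

We work over $\bC$. Cohomology has rational coefficients unless stated
otherwise. All the cohomology rings that we consider vanish in odd
degrees, and we divide their degrees by two. For a linear algebraic
group $H$, the ring $H^*(BH)$ consists of the polynomials in the
characters of a maximal torus which are invariant under its normalizer.
It does not change when $H$ is divided by a finite or unipotent normal
subgroup.

Let $G$ be a connected reductive group with Borel subgroup $B$, and let
$X$ be a smooth complete toroidal spherical $G$-variety. The complement
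of the open orbit is a union of smooth prime divisors $X_1,\ldots,X_m$
with normal crossings. Let $\Sigma$ be the set of those
$I\subseteq\{1,\ldots,m\}$ such that $\bigcap_{i\in I}X_i$ is nonempty
(including $I=\emptyset$). These intersections are the $G$-orbit
closures.

We will use the local structure theorem in the following form, see
\cite[Sec.~29]{Ti11}. There exist a parabolic subgroup
$P=P_u\rtimes L$ containing $B$, a maximal torus $T\subseteq B\cap L$,
and a locally closed $L$-stable subvariety $Z\subseteq X$ such that the
action map
$$
P_u\times Z\to X
$$
is an isomorphism onto an open subset $X^\circ$. The derived subgroup
of $L$ fixes $Z$ pointwise, $Z$ is a smooth toric variety under a
quotient $\bar T$ of $T$, and every $G$-orbit meets $Z$ along a single
$T$-orbit.

Fix $z$ in the open $T$-orbit of $Z$, and put $K:=G_z$. Then $BK$ is
open in $G$. Let $v_i$ be the primitive cocharacter of $\bar T$
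associated with the divisor $Z_i:=Z\cap X_i$. The cones of the fan of
$Z$ are spanned by the families $(v_i)_{i\in I}$, where $I\in\Sigma$.

The roots of $(B,T)$ are taken to be positive, and $W$ denotes the Weyl
group. We assume throughout that $G/K$ is {\it wavefront}
\cite[Sec.~2.1]{SV17}, that is,

\smallskip

\centerline{\it each $v_i$ is the image of a dominant rational
cocharacter $\gamma_i$ of $T$.}

\smallskip

\noindent
Averaging $\gamma_i$ over the Weyl group of $L$ subtracts a nonnegative
combination of simple coroots of $L$. The result is still dominant and
has the same image. So we may and will choose each $\gamma_i$ central
in $L$. We also fix a positive integer $N$ such that all the
$\nu_i:=N\gamma_i$ are cocharacters.

For $I\in\Sigma$, put $\nu_I:=\sum_{i\in I}\nu_i$. Let
$P_I=U_I\rtimes L_I$ be the parabolic subgroup consisting of those
$g\in G$ for which
$$
p_I(g):=\lim_{s\to0}\nu_I(s)\,g\,\nu_I(s)^{-1}
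$$
exists. Here $L_I$ is the centralizer of $\nu_I$, and $p_I:P_I\to L_I$
is the projection. Let $Q_I=U_I^-\rtimes L_I$ be the opposite parabolic
subgroup, and $W_I$ the Weyl group of $L_I$. We write $P_i$ for
$P_{\{i\}}$, and so on. As the $\gamma_i$ are dominant and central in
$L$, we have
$$
P_I=\bigcap_{i\in I}P_i,\quad Q_I=\bigcap_{i\in I}Q_i,\quad
W_I=\bigcap_{i\in I}W_i,\quad P_u=U_I\rtimes(P_u\cap L_I).
$$
Finally, put
$$
K_I:=K\cap P_I,\qquad z_I:=\lim_{s\to0}\nu_I(s)z\in Z.
$$
The points $z_I$ represent the $G$-orbits in $X$, and $Gz_I$ has
codimension $|I|$.

\medskip

\noindent
{\it Examples.} (1) If $G$ is a torus, then $X$ is any smooth complete
toric variety, and all the $P_I$ equal $G$.

\smallskip

\noindent
(2) Let $K$ be an open subgroup of $G^\theta$ for an involution
$\theta$. Recall that a torus is $\theta$-split if $\theta$ acts on it
by inversion, and a parabolic subgroup is $\theta$-split if it is
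opposite to its image under $\theta$. We may take for $P$ a minimal
$\theta$-split parabolic subgroup, and for $L$ the centralizer of a
maximal $\theta$-split torus. This torus is isogenous to $\bar T$, and
the support of the fan of $Z$ is its dominant chamber (\cite{DP83},
\cite{Vu90}). Thus, $G/K$ is wavefront, and there is a unique choice of
the $\gamma_i$ such that $\theta(\gamma_i)=-\gamma_i$. We call it the
{\it split choice}. For this choice, each $P_I$ is $\theta$-split, and
$K_I=K\cap L_I=K\cap Q_I$.

\smallskip

\noindent
(3) Let $X$ be the wonderful compactification of an adjoint group $H$,
so that $G=H\times H$ and $K=\diag(H)$. Besides the split choice, we may
take $\gamma_i=(\omega_i^\vee,0)$, where the $\omega_i^\vee$ are the
fundamental coweights. Then $K$ acts transitively on each $G/P_I$.

\subsection{}

The boundary orbits of a wavefront variety are known to be
parabolically induced, see \cite[Sec.~2.7]{SV17}, and \cite{DP83} for
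symmetric spaces. We prove this in the form that we need.

\begin{lemma}\label{fib}
For each $i$, there exists a $G$-equivariant morphism
$\pi_i:X_i\to G/Q_i$ which maps $Z_i$ to the base point. Its fiber
$F_i$ at that point is a smooth complete spherical $L_i$-variety.
Further, $F_i$ is a connected component of the fixed locus of $\nu_i$
in $X$, and all the weights of $\nu_i$ in its normal bundle are
positive.
\end{lemma}

\begin{proof}
The subset $F_i^\circ:=(P_u\cap L_i)Z_i$ is closed in $X^\circ$ and
fixed pointwise by $\nu_i$. The weights in its normal bundle are $N$
and the weights in the Lie algebra of $U_i$; they are all positive.
Thus, the closure $F_i$ of $F_i^\circ$ is a connected component of the
(smooth) fixed locus, with positive normal weights. It is stable under
the connected group $L_i$, and contains an open orbit of $B\cap L_i$.

For any $y\in F_i$, the differential $\fg\to T_yX$ of the orbit map is
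$\nu_i$-equivariant, and hence vanishes on the Lie algebra of $U_i^-$.
So $U_i^-$ fixes $F_i$ pointwise, and we obtain a $G$-equivariant
morphism of varieties
$$
\mu:G\times^{Q_i}F_i\to X_i.
$$
It maps the open subset $U_i\times F_i^\circ$ isomorphically onto
$X^\circ\cap X_i$. This subset is the image of a section, so it is also
closed in the irreducible variety $\mu^{-1}(X^\circ\cap X_i)$.
Therefore, $\mu$ is an isomorphism over $X^\circ\cap X_i$. Since
$GX^\circ=X$, it is an isomorphism.
\end{proof}

Next we describe the isotropy groups. As $\nu_i$ is central in $L_I$
for $i\in I$, we have a homomorphism
$$
\psi_I:K_I\times\bG_m^I\to L_I,\qquad
(k,s)\mapsto p_I(k)\,\nu(s),\quad\text{where }
\nu(s):=\prod_{i\in I}\nu_i(s_i).
$$

\begin{lemma}\label{iso}
The kernel of $\psi_I$ is finite, and $G_{z_I}$ is the semi-direct
product of $U_I^-$ with the image of $\psi_I$.
\end{lemma}

\begin{proof}
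By Lemma \ref{fib}, the group $G_{z_I}$ lies in each $Q_i$, $i\in I$,
and hence in $Q_I$. It contains $U_I^-$, since $\nu_I$ has no negative
weight in $T_{z_I}X$. Thus, $G_{z_I}=U_I^-\rtimes(L_I)_{z_I}$.

Clearly, each $\nu(s)$ fixes $z_I$. If $k\in K_I$, then
$\nu_I(s)k\nu_I(s)^{-1}$ fixes $\nu_I(s)z$, so that $p_I(k)$ fixes
$z_I$. Conversely, let $h\in(L_I)_{z_I}$. Then
$\nu_I(s)hz=h\nu_I(s)z$ tends to $z_I$. As $X^\circ$ is open and
$T$-stable, it contains $hz$. So $hz=u\,a\,z$ for unique $u\in P_u$ and
$a\in\bar T$. Taking the limit yields $p_I(u)=1$ and $az_I=z_I$. The
isotropy group of $z_I$ in $\bar T$ is the subtorus generated by the
$v_i$, $i\in I$. Hence $hz=u\,\nu(s)z$, where $u\in U_I$ and
$s\in\bG_m^I$. Then $k:=\nu(s)^{-1}u^{-1}h$ lies in $K_I$, and
$\psi_I(k,s)=h$.

Finally, if $\psi_I(k,s)=1$, then $k=u\,\nu(s)^{-1}$ for some
$u\in U_I$. Since $kz=z$, the local structure theorem gives $u=1$ and
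$\nu(s)z=z$. Thus, $s_i^N=1$ for all $i$, and $k$ is determined by $s$.
\end{proof}

\subsection{}

By \cite{FMSS95}, the Chow group of a spherical variety is generated by
the closures of Borel orbits, and the cycle map to integral cohomology
is an isomorphism when the variety is smooth and complete. So we
identify $H^*(X,\bZ)$ with $\CH^*(X)$, and likewise for $X_i$ and
$F_i$. These groups are torsion-free.

Let $\iota_i:X_i\to X$ be the inclusion. The {\it boundary Schubert
classes} are the classes $\iota_{i*}\pi_i^*\xi$, where $1\le i\le m$
and $\xi$ is a Schubert class of $G/Q_i$. They include the $[X_i]$.

\begin{theorem}\label{int}
The kernel of the restriction $\CH^*(X)\to\CH^*(G/K)$ is the ideal
generated by the boundary Schubert classes. Together with the classes
of the closures of $B$-orbits in $G/K$, they generate the ring
$H^*(X,\bZ)$.
\end{theorem}

\begin{proof}
By Lemma \ref{fib} and \cite{BB73}, the points $y\in X$ such that
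$\lim_{s\to0}\nu_i(s)y$ lies in $F_i$ form an open subset $X^+$, and the
limit is a morphism $X^+\to F_i$ which is the identity on $F_i$. So
both restriction maps
$$
\CH^*(X)\to\CH^*(X^+)\to\CH^*(F_i)
$$
are surjective. By the Leray--Hirsch theorem for $\pi_i$, it follows
that $H^*(X_i,\bZ)$ is spanned by the products
$\iota_i^*c\cdot\pi_i^*\xi$, where $c\in H^*(X,\bZ)$ and $\xi$ is a
Schubert class. The image of such a product under $\iota_{i*}$ is
$c\cdot\iota_{i*}\pi_i^*\xi$. As the kernel in question is the sum of
the images of the $\iota_{i*}$, this proves the first assertion. The
second one follows by induction on the degree, since the boundary
Schubert classes have positive degrees.
\end{proof}

\subsection{}

Over the rationals, the boundary Schubert classes may be traded for
Chern classes. Let $V(\lambda)$ be the simple $G$-module with highest
weight $\lambda$. The simple $L_i$-module $M_i(\lambda)$ with the same
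highest weight is a quotient $Q_i$-module of $V(\lambda)$. Let
$\cL_i(\lambda)$ be the corresponding homogeneous vector bundle on
$G/Q_i$, and define $\cV_i(\lambda)$ by the exact sequence
$$
0\to\cV_i(\lambda)\to V(\lambda)\otimes\cO_X\to
\iota_{i*}\pi_i^*\cL_i(\lambda)\to0.
$$
The last term has projective dimension $1$, so that $\cV_i(\lambda)$ is
a $G$-equivariant vector bundle on $X$.

\begin{proposition}\label{chern}
The Chern classes of the $\cV_i(\lambda)$ generate the same subalgebra
of $H^*(X)$ as the boundary Schubert classes.
\end{proposition}

\begin{proof}
The bundles associated with the simple $L_i$-modules span the rational
Grothendieck group of $G/Q_i$. Each of them becomes some
$\cL_i(\lambda)$ after twisting by any large power of an ample
homogeneous line bundle. Since the class of that line bundle is
unipotent, the $\cL_i(\lambda)$ span this group as well. So the
homogeneous components of their Chern characters span $H^*(G/Q_i)$.
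By the Grothendieck--Riemann--Roch theorem,
$$
\operatorname{ch}\cV_i(\lambda)=\dim V(\lambda)-
\frac{1-e^{-[X_i]}}{[X_i]}\cdot
\iota_{i*}\pi_i^*\operatorname{ch}\cL_i(\lambda).
$$
The fraction is invertible in the algebra generated by
$[X_i]=-c_1(\cV_i(0))$, which is contained in both subalgebras. The
assertion now follows from Newton's formulae.
\end{proof}

\section{A presentation of the cohomology ring}

\subsection{}

Consider graded algebras $R_I$, $I\in\Sigma$, with compatible
homomorphisms $R_J\to R_I$ for $J\subseteq I$. As in \cite{BDP90}, their
{\it Stanley--Reisner algebra} is the direct sum
$$
\bigoplus_a x^a\,R_{\supp(a)}
$$
over those $a\in\bN^m$ whose support lies in $\Sigma$. Here
$x^a=x_1^{a_1}\cdots x_m^{a_m}$, and each $x_i$ has degree $1$. The
product of $x^af$ and $x^bg$ is zero if $\supp(a+b)\notin\Sigma$;
otherwise, it is $x^{a+b}fg$, where $fg$ is computed in
$R_{\supp(a+b)}$. We say that $x^af$ has {\it multidegree} $a$.

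Put $A_I:=H^*(BK_I)$ and $A:=A_\emptyset=H^*(BK)$. Let $\cA$ be the
Stanley--Reisner algebra of the $A_I$, for the restriction maps. Also,
put $S:=H^*(BT)$ and
$$
S_I:=S^{W_I}=H^*(BL_I)=H^*(BP_I)=H^*(BQ_I).
$$
The inclusion $K_I\subseteq P_I$ yields a homomorphism $S_I\to A_I$,
which we omit from the notation. Let $\partial_i$ be the derivation of
$S$ in the direction $\gamma_i$, and let
$\partial^a:=\prod_i\partial_i^{a_i}$. Note that $\partial_i$ preserves
$S_I$ whenever $i\in I$.

For complete symmetric varieties, an isomorphism as in the next
statement goes back to \cite{BDP90}. We give a direct proof, which
covers wavefront varieties and provides the two formulae.

\begin{proposition}\label{sr}
There is an isomorphism of graded algebras $H^*_G(X)\cong\cA$. It sends
the image of any $f\in H^*(BG)=S^W$ to
\begin{equation}\label{taylor}
\tau(f):=\sum_a\frac{x^a}{a!}\,\partial^af,
\end{equation}
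and, for any $\xi\in H^*_G(G/Q_i)=S_i$, it sends
$\iota_{i*}\pi_i^*\xi$ to
\begin{equation}\label{gysin}
\sum_a\frac{x_ix^a}{a!}\,\partial^a\xi.
\end{equation}
In both sums, the monomials whose support is not in $\Sigma$ are
dropped.
\end{proposition}

\begin{proof}
By Lemma \ref{iso}, $\psi_I$ induces an isomorphism
$$
H^*_G(Gz_I)\cong A_I[x_i;\ i\in I],
$$
where $x_i$ denotes $N$ times the $i$-th coordinate character of
$\bG_m^I$. For $c\in H^*_G(X)$, let $c_I$ be its image in this
polynomial ring. We proceed in three steps.

\smallskip

\noindent
{\it Step 1.} If $J\subseteq I$, then setting $x_i=0$ in $c_I$ for all
$i\in I\setminus J$ yields the image of $c_J$ in $A_I[x_j;\ j\in J]$.

Indeed, let $H:=K_I\times\bG_m^J$. Then $\psi_J(H)\subseteq P_I$, and
$p_I\circ\psi_J=\psi_I$ on $H$. For $s\in\bG_m$, define a homomorphism
$\rho_s:H\to G$ and a point $y_s\in X$ by
$$
\rho_s(h):=\nu_I(s)\,\psi_J(h)\,\nu_I(s)^{-1},\qquad
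y_s:=\nu_I(s)z_J.
$$
Both extend to $s=0$, with values $\psi_I\vert_H$ and $z_I$. Since
$\rho_s(H)$ fixes $y_s$, we obtain a continuous family of maps
$BH\to EG\times^GX$, parametrized by $\bC$. The pull-backs of $c$ for
$s=0$ and $s=1$ are the two classes to be compared.

\smallskip

\noindent
{\it Step 2.} Definition of the map, and proof of the formulae.

By Step 1, the coefficient of $x^a$ in $c_I$ is the image of the
coefficient $c_a$ of $x^a$ in $c_{\supp(a)}$. Thus,
$c\mapsto\sum_ax^ac_a$ is a homomorphism of graded algebras
$H^*_G(X)\to\cA$, and the image of $c$ determines all the $c_I$.

The pull-back of any $\xi\in S_I$ under the multiplication
$L_I\times\bG_m^I\to L_I$ is the polynomial
$\xi(\,\cdot+\sum_{i\in I}x_i\gamma_i)$. So (\ref{taylor}) is Taylor's
formula. Next, $[X_i]_I$ vanishes if $i\notin I$. If $i\in I$, it is
given by the character of $K_I\times\bG_m^I$ in the normal line to
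$X_i$ at $z_I$. Its component in $A_I$ vanishes by Step 1 with
$J=\emptyset$, and its other component is $x_i$, as seen in $Z$. Now
(\ref{gysin}) follows from the self-intersection formula, since
$\pi_i(z_I)$ is the base point for all $I\ni i$.

\smallskip

\noindent
{\it Step 3.} The map is bijective.

We use the standard argument on equivariantly perfect stratifications,
see \cite{Ki84}. Let $Gz_I$ be closed in a $G$-stable open subset
$\Omega$ of $X$. As no orbit has equivariant cohomology in odd degrees,
the Gysin sequences are short exact:
$$
0\to H_G^{*-|I|}(Gz_I)\to H^*_G(\Omega)\to
H^*_G(\Omega\setminus Gz_I)\to0.
$$
The first map followed by restriction to $Gz_I$ is multiplication by
$\prod_{i\in I}x_i$, which is injective. By induction on the number of
orbits, a class $c$ vanishes if all the $c_I$ do. So our map is
injective. The same sequences show that $H^*_G(X)$ has the Hilbert
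series of
$$
\bigoplus_{I\in\Sigma}\Big(\prod_{i\in I}x_i\Big)A_I[x_i;\ i\in I],
$$
that is, of $\cA$.
\end{proof}

\subsection{}

We now introduce a larger algebra. Put
$$
C_I:=H^*_K(G/P_I)=A\otimes_{S^W}S_I,
$$
where the second equality follows from the Leray--Hirsch theorem. Let
$\cC$ be the Stanley--Reisner algebra of the $C_I$.

Let $W^i$ be the set of minimal representatives of $W/W_i$. For
$w\in W^i$, choose $\xi_{i,w}\in S_i$, homogeneous of degree $\ell(w)$,
which lifts the class in $H^*(G/P_i)$ dual to the cell $BwP_i/P_i$. In
particular, $\xi_{i,1}=1$. The next lemma is a classical consequence of
the Leray--Hirsch theorem.

\begin{lemma}\label{lh}
Let $I=J\cup\{i\}\in\Sigma$. Then the $\xi_{i,w}$ with
$w\in W^i\cap W_J$ form a basis of the $S_J$-module $S_I$. If
$w\in W^i\setminus W_J$, then the expansion of $\xi_{i,w}$ in this
basis involves only elements $\xi_{i,w'}$ with $\ell(w')<\ell(w)$.
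\end{lemma}

\begin{proof}
The $S_J$-module $S_I$ is free, and its quotient by $S_J^{>0}S_I$ is
$H^*(P_J/P_I)$. Further, $P_J/P_I$ embeds into $G/P_i$ as the union of
the cells indexed by $W^i\cap W_J$. So the corresponding $\xi_{i,w}$
restrict to a basis of $H^*(P_J/P_I)$, and the others restrict to zero.
The latter therefore have all their coefficients in $S_J^{>0}$.
\end{proof}

In particular, there are unique homogeneous elements $c_{u,w}^{w'}$ and
$d_{u,w}^{u',w'}$ of $S^W$ (depending also on $i$ and $j$) such that
$$
\xi_{i,u}\,\xi_{i,w}=\sum_{w'\in W^i}c_{u,w}^{w'}\,\xi_{i,w'},\qquad
\xi_{j,u}\,\xi_{i,w}=\sum_{u'\in W^j,\ w'\in W^i\cap W_j}
d_{u,w}^{u',w'}\,\xi_{j,u'}\,\xi_{i,w'}.
$$
Introduce indeterminates $y_{i,w}$, where $1\le i\le m$ and $w\in W^i$,
and consider the following relations over $A$:

\smallskip

\noindent
(R0) $\prod_{i\in I}y_{i,w_i}=0$, whenever $I\notin\Sigma$.

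\smallskip

\noindent
(R1) $y_{i,u}\,y_{i,w}=\sum c_{u,w}^{w'}\,y_{i,1}\,y_{i,w'}$, whenever
$u\ne1$ and $w\ne1$.

\smallskip

\noindent
(R2) $y_{j,u}\,y_{i,w}=\sum d_{u,w}^{u',w'}\,y_{j,u'}\,y_{i,w'}$,
whenever $j<i$, $\{i,j\}\in\Sigma$ and $w\notin W_j$.

\smallskip

We say that a monomial is {\it standard} if it is divisible by none of
the left-hand sides. Equivalently, it has the form
$$
\prod_{i\in I}y_{i,1}^{\,a_i-1}\,y_{i,w_i},
$$
where $I\in\Sigma$, each $a_i\ge1$, and $w_i\in W_j$ for all $j<i$ in
$I$.

\begin{proposition}\label{str}
The assignment $y_{i,w}\mapsto x_i\,\xi_{i,w}$ identifies $\cC$ with the
quotient of the polynomial ring $A[y_{i,w}]$ by (R0), (R1) and (R2).
The standard monomials form a basis of the $A$-module $\cC$.
\end{proposition}

\begin{proof}
The relations hold in $\cC$ by construction. The above standard
monomial is mapped to $x^a\prod_{i\in I}\xi_{i,w_i}$. Apply Lemma
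\ref{lh} repeatedly, adding the elements of $I$ in increasing order.
Since $W_J=\bigcap_{j\in J}W_j$, we see that the products
$\prod_{i\in I}\xi_{i,w_i}$ which occur form a basis of $S_I$ over
$S^W$. So the standard monomials are mapped to an $A$-basis of $\cC$.

It remains to check that they span the quotient ring. To a monomial,
assign the vector
$$
(\ell_m,\ell_{m-1},\ldots,\ell_1,n)\in\bN^{m+1},
$$
where $\ell_i$ is the sum of the lengths $\ell(w)$ over its factors
$y_{i,w}$, and $n$ is the total number of factors with $w\ne1$. A
monomial which is not standard vanishes by (R0), or may be rewritten
by (R1) or (R2). Rewriting by (R1) increases no $\ell_i$, and lowers
$n$. Rewriting by (R2) lowers $\ell_i$ by Lemma \ref{lh}, and does not
change $\ell_{i+1},\ldots,\ell_m$. So the vector decreases for the
lexicographic order, and we conclude by induction.
\end{proof}

\subsection{}

The $K$-orbit $\Omega_I\cong K/K_I$ of the base point of $G/P_I$ is
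open. Restriction to it is a homomorphism $C_I\to A_I$, the product of
the maps from $A$ and from $S_I$. Let $N_I$ be its kernel, and let
$q_I:G/B\to G/P_I$ be the projection. Recall that $K$ has finitely many
orbits in $G/B$.

\begin{lemma}\label{orb}
(i) The map $C_I\to A_I$ is surjective.

\noindent
(ii) The ideal of $H^*_K(G/B)=C_I\otimes_{S_I}S$ generated by $N_I$ is
spanned over $S$ by the classes $[\overline Y]$, where $Y$ runs over
the $K$-orbits in the complement of $q_I^{-1}(\Omega_I)$.

\noindent
(iii) $N_I$ is spanned by the classes $q_{I*}(f\cdot[\overline Y])$,
where $f\in S$ and $Y$ is as in (ii).
\end{lemma}

\begin{proof}
(i) No $K$-orbit has equivariant cohomology in odd degrees. So the
Gysin sequences are short exact, as in Step 3 above.

(ii) As $S$ is free over $S_I$, the ideal under consideration is the
kernel of the restriction to
$H^*_K(q_I^{-1}(\Omega_I))=A_I\otimes_{S_I}S$. By the Gysin sequences,
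this kernel has a filtration with subquotients $H^*_K(Y)$, in which
$[\overline Y]$ represents $1$. The isotropy group of a point of $Y$ is
conjugate to a subgroup of $B$, and hence embeds into $T$ modulo a
unipotent subgroup. So the map $S\to H^*_K(Y)$ is surjective, whence the
assertion.

(iii) The map $q_{I*}$ is $C_I$-linear and surjective. Thus, it maps
the ideal generated by $N_I$ onto $N_I$.
\end{proof}

\subsection{}

By Proposition \ref{str}, each element of $\cC$ has a unique expression
as an $A$-linear combination of standard monomials. With this
understanding, we consider two further families of relations:

\smallskip

\noindent
(R3) $\big(\prod_{i\in I}x_i\big)\,\eta=0$, where $I\in\Sigma$ and
$\eta$ runs over a finite set of generators of the $A$-module $N_I$.

\smallskip

\noindent
(R4) $\sum_a\frac{x^a}{a!}\,\partial^af=0$, where $f$ runs over a set
of basic invariants of $S^W$.

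\smallskip

For (R3) we may take the classes of Lemma \ref{orb} (iii), with $f$ in
a basis of $S$ over $S^W$.

\begin{theorem}\label{pres}
Let $X$ be a smooth complete toroidal embedding of a wavefront
spherical homogeneous space $G/K$. Then:

\noindent
(i) $H^*_G(X)$ is the quotient of $H^*(BK)[y_{i,w}]$ by the relations
(R0)--(R3).

\noindent
(ii) $H^*(X)$ is its quotient by the relations (R0)--(R4).
\end{theorem}

\begin{proof}
(i) By Lemma \ref{orb} (i), the natural map $\cC\to\cA$ is surjective
with kernel $\bigoplus_ax^aN_{\supp(a)}$. This ideal is generated by
the left-hand sides of (R3). Now apply Propositions \ref{sr} and
\ref{str}.

(ii) Since $X$ has no odd cohomology, the Leray spectral sequence of
$EG\times^GX\to BG$ degenerates. So $H^*(X)$ is the quotient of
$H^*_G(X)$ by the ideal generated by $H^{>0}(BG)$, and the assertion
follows from (\ref{taylor}).
\end{proof}

\noindent
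{\it Examples.} (1) For a toric variety, only (R0) and (R4) are
present, and we recover the presentation of Danilov and Jurkiewicz.

\smallskip

\noindent
(2) For the wonderful compactification of an adjoint group, with
$\gamma_i=(\omega_i^\vee,0)$, the families (R0) and (R3) are empty. So
the equivariant cohomology is defined by the quadratic relations (R1)
and (R2) alone.

\smallskip

\noindent
(3) For complete conics, $A=A_1=A_2=\bQ[p]$ where $p$ has degree $2$,
and $A_{\{1,2\}}=\bQ$. Thus, $H^*_G(X)=\bQ[p,x_1,x_2]/(p\,x_1x_2)$, and
(R4) adds relations of degrees $2$ and $3$.

\subsection{}

For a graded algebra $R$ with $R^0=\bQ$, let
$\ind(R):=R^{>0}/(R^{>0})^2$. Homogeneous elements form a minimal
system of generators of $R$ if and only if their images form a basis of
$\ind(R)$. Put $\bar A_i:=A_i/A^{>0}A_i$. By Lemma \ref{orb} (i), this
is a quotient of $S_i/(S^W)^{>0}S_i=H^*(G/Q_i)$.

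\begin{proposition}\label{ind}
The graded vector space $\ind H^*(X)$ is the cokernel of the map
$$
\ind(S^W)\to\ind(A)\oplus\bigoplus_{i=1}^m x_i\bar A_i,\qquad
f\mapsto\Big(f,\ \sum_ix_i\,\partial_if\Big).
$$
For $\xi\in H^*(G/Q_i)$, the image of $\iota_{i*}\pi_i^*\xi$ in this
cokernel is that of $x_i\xi$.
\end{proposition}

\begin{proof}
The ideal $(\cA^{>0})^2$ is homogeneous for the multidegree. Its
component of multidegree $0$ is $(A^{>0})^2$, and its intersection with
$x_iA_i$ is $x_iA^{>0}A_i$. It contains all the other components,
because the $A$-algebra $\cA$ is generated by the $x_iA_i$ (Theorem
\ref{pres}). Thus, $\ind(\cA)=\ind(A)\oplus\bigoplus_ix_i\bar A_i$.
Both assertions now follow by keeping, in (\ref{taylor}) and
(\ref{gysin}), the terms of degree at most $1$ in $x_1,\ldots,x_m$.
\end{proof}

\section{Symmetric spaces}

\subsection{}

In this section, $G/K$ is a symmetric space, and we make the split
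choice of the $\gamma_i$ (Example 2 in 1.1). We refer to \cite{Sp85}
for the basic facts on involutions.

\begin{proposition}\label{lin}
In Theorem \ref{pres}, it suffices to impose (R3) for the sets $I$ with
one element. These relations are $A$-linear forms in the $y_{i,w}$.
\end{proposition}

\begin{proof}
First we note that $\Omega_I$ consists of the $\theta$-split conjugates
of $P_I$. Indeed, all $K$-conjugates of $P_I$ are $\theta$-split.
Conversely, if $\fp'$ is the Lie algebra of a $\theta$-split parabolic
subgroup, then $\fk+\fp'$ contains $\fp'+\theta(\fp')=\fg$, so that its
$K$-orbit is open.

Let $g\in G$ be such that $P'_i:=gP_ig^{-1}$ is $\theta$-split for each
$i\in I$. Put $P':=\bigcap_{i\in I}P'_i=gP_Ig^{-1}$, and choose a
maximal torus of $G$ in $P'\cap\theta(P')$. Relative to it, the roots
of $\theta(P'_i)$ are the negatives of those of $P'_i$. Intersecting
these sets of roots, we see that $P'$ is $\theta$-split. Therefore,
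$$
q_I^{-1}(\Omega_I)=\bigcap_{i\in I}q_i^{-1}(\Omega_i).
$$
By Lemma \ref{orb} (ii), $N_I$ and $\sum_{i\in I}N_iC_I$ generate the
same ideal of $H^*_K(G/B)$. This ring is free over $C_I$, so that
$N_I=\sum_{i\in I}N_iC_I$.

Further, $C_I=C_i\,C_{I\setminus\{i\}}$ by Lemma \ref{lh}, and hence
$N_iC_I=N_i\,C_{I\setminus\{i\}}$. It follows that
$\big(\prod_{i\in I}x_i\big)N_I$ lies in the ideal of $\cC$ generated by
the $x_iN_i$. Finally, $x_iN_i$ is contained in $x_iC_i$, the free
$A$-module on the $y_{i,w}$, $w\in W^i$.
\end{proof}

\subsection{}

From now on, $G$ is semisimple and adjoint, $K=G^\theta$, and $X$ is
the wonderful compactification. Then $m=r=\rk(G/K)$, the family (R0) is
empty, and $\gamma_1,\ldots,\gamma_r$ span the edges of the dominant
chamber of the restricted root system. Also, $X$ is the product of the
compactifications of the irreducible factors of $G/K$. So we assume
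that $G/K$ is irreducible: either $G$ is simple, or $G=K\times K$ with
$K$ simple.

We regard the elements of $S^W$, $A$, $A_i$ as invariant polynomial
functions on the Lie algebras $\fg$, $\fk$, $\fk_i$. Choose basic
invariants $f^+_j$, $f^-_j$ of $S^W$ such that
$\theta(f_j^\pm)=\pm f_j^\pm$. Then each $f_j^-$ vanishes on $\fk$, and
the derivative of each $f_j^+$ in a direction $v$ with $\theta(v)=-v$
vanishes on $\fk$ as well.

Choose a $\theta$-stable Borel subgroup and a $\theta$-stable maximal
torus $T_1$ in it. In this subsection, the roots are those of $T_1$;
thus, $\theta$ permutes the positive roots. Decompose the Lie algebra
of $T_1$ into eigenspaces $\ft_+\oplus\ft_-$. Then $\ft_+$ is a Cartan
subalgebra of $\fk$, on which no root vanishes identically.

The Jacobian determinant of the basic invariants on $\ft_+\oplus\ft_-$
is the product of the positive roots, up to a nonzero constant. At the
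points of $\ft_+$, the Jacobian matrix is block diagonal. So the number
of the $f_j^\pm$ equals $\dim\ft_\pm$, and
\begin{equation}\label{jac}
J^+J^-=\text{const}\cdot\prod_{\alpha>0}\alpha\vert_{\ft_+},
\end{equation}
where $J^\pm\in\bC[\ft_+]$ is the determinant of the derivatives of the
$f_j^\pm$ along a basis of $\ft_\pm$.

\begin{lemma}\label{fold}
Assume that $G/K$ is not $PSL_{2n+1}/PSO_{2n+1}$. Up to nonzero
constants, $J^+$ is the product of the $\alpha\vert_{\ft_+}$ over all
the $\theta$-orbits $\{\alpha,\theta(\alpha)\}$ of positive roots, and
$J^-$ is the product over the orbits with two elements. In particular,
$J^-$ divides the product of the positive roots of $\fk$.
\end{lemma}

\begin{proof}
By assumption, $\theta$ does not act as the symmetry of a Dynkin
diagram of type $A_{2n}$. So the roots $\alpha$ and $\theta(\alpha)$
are equal or orthogonal, and distinct orbits of positive roots have
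non-proportional restrictions to $\ft_+$, see \cite[13.2]{Ca72}.

Let $\sigma$ be the product of the reflections in the roots of an
orbit. It commutes with $\theta$, and acts on $\ft_+$ as a reflection
with hyperplane $\ker(\alpha)$. If the orbit has two elements, then
$\sigma$ acts on $\ft_-$ as a reflection too. Thus,
$J^+\circ\sigma=-J^+$ in all cases, and $J^-\circ\sigma=-J^-$ for the
orbits with two elements. So the two products divide $J^+$ and $J^-$,
respectively, and (\ref{jac}) forces equality.

Finally, let $\alpha\ne\theta(\alpha)$ and let $e_\alpha$ be a root
vector. Then $e_\alpha+\theta(e_\alpha)$ is a root vector of $\fk$, of
weight $\alpha\vert_{\ft_+}$.
\end{proof}

Let $E$ be the linear span of the $f_j^-$, and consider the map
$$
\delta:E\to\bigoplus_{i=1}^r x_i\bar A_i,\qquad
f\mapsto\sum_ix_i\,\partial_if.
$$

\begin{lemma}\label{inj}
The map $\delta$ is injective, unless $G/K=PSL_{2n+1}/PSO_{2n+1}$. In
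that case, its kernel is the line of degree $2n+1$.
\end{lemma}

\begin{proof}
Leave the exceptional case aside for the moment, and assume that
$\delta(f)=0$ for some nonzero homogeneous $f\in E$. We may take $f$ as
one of the $f_j^-$. Let $\mathfrak I$ be the ideal of $\bC[\ft_+]$
generated by the invariants of positive degree of the Weyl group of
$\fk$.

Let $v$ be a cocharacter of $T_1$ such that $\theta(v)=-v$. There
exists $k\in K$ such that $k\cdot v=\sum_{i\in I}c_i\gamma_i$ for some
set $I$ and positive rational numbers $c_i$. Then $k\cdot\ft_+$
centralizes $k\cdot v$, and hence is contained in $\fk_i$ for all
$i\in I$. By assumption, the restriction of $\partial_if$ to $\fk_i$
lies in $A^{>0}A_i$. Restricting further to $k\cdot\ft_+$ and
conjugating back, we see that the derivative of $f$ in the direction
$v$, viewed as a function on $\ft_+$, lies in $\mathfrak I$.

Since these cocharacters $v$ span $\ft_-$, a whole row of the matrix
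defining $J^-$ lies in $\mathfrak I$. By Lemma \ref{fold}, it follows
that $\mathfrak I$ contains the product of the positive roots of $\fk$.
This is impossible, since that product spans the top degree of
$\bC[\ft_+]/\mathfrak I$.

In the exceptional case, we may take the invariants
$f_j^-(y)=\tr(y^{2j+1})$, $1\le j\le n$; they have distinct degrees.
(The map $\delta$ only depends on the classes modulo decomposable
invariants.) Here $K=SO_{2n+1}$ and $K_i=S(O_i\times O_{2n+1-i})$. Let
$u_1,\ldots,u_n$ be the squares of the standard coordinates on a Cartan
subalgebra of $\fk_i$. Then $A$ is the ring of symmetric polynomials in
the $u$'s, and $A_i$ consists of the polynomials which are symmetric in
$u_1,\ldots,u_p$ and in $u_{p+1},\ldots,u_n$, where
$p=\lfloor i/2\rfloor$. The image of $\partial_if_j^-$ in $\bar A_i$ is
a nonzero multiple of that of $u_1^j+\cdots+u_p^j$. For $i=2$, we have
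$\bar A_2=\bQ[u_1]/(u_1^n)$, so that $\delta(f_j^-)\ne0$ if $j<n$. On
the other hand, each $u_k^n$ lies in $A^{>0}\,\bQ[u_1,\ldots,u_n]$.
Averaging, we obtain $u_1^n+\cdots+u_p^n\in A^{>0}A_i$ for all $i$,
that is, $\delta(f_n^-)=0$.
\end{proof}

\subsection{}

We can now exhibit a minimal system of generators. Recall that
$\bar A=A/(S^W)^{>0}A$, and that $A$ maps to $H^*(X)$ by Proposition
\ref{sr}.

\begin{theorem}\label{sym}
Let $X$ be the wonderful compactification of an irreducible adjoint
symmetric space. Then
$$
\ind H^*(X)\cong\ind(\bar A)\ \oplus\
\Big(\bigoplus_{i=1}^rx_i\bar A_i\Big)\Big/\delta(E).
$$
A minimal system of generators of $H^*(X)$ is obtained by taking

\noindent
(a) homogeneous elements of $A$ which lift a minimal system of
generators of $\bar A$, together with

\noindent
(b) boundary Schubert classes $\iota_{i*}\pi_i^*\xi$ such that the
$x_i\xi$ form a basis of the cokernel of $\delta$.
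\end{theorem}

\begin{proof}
The map of Proposition \ref{ind} sends each $f_j^+$ to $(f_j^+,0)$, and
each $f_j^-$ to $(0,\delta(f_j^-))$. This gives the decomposition of
its cokernel. A basis as in (b) exists, since $\bar A_i$ is a quotient
of $H^*(G/Q_i)$. The last assertion follows from Proposition \ref{ind}
again.
\end{proof}

The proof of Theorem \ref{main} is now complete: (i) is a special case
of Theorem \ref{int}, (ii) combines Theorem \ref{pres} with Proposition
\ref{lin}, and (iii) combines Theorem \ref{sym} with Lemma \ref{inj}.

The list $D$ of Theorem \ref{main} is empty if $\theta$ is inner. For
$K\times K/\diag(K)$, it consists of the degrees of $K$. For the other
outer involutions, it consists of the odd integers $d$ such that
$3\le d<n$ in type $A_{n-1}$, of $n$ in type $D_n$, and of $5$ and $9$
in type $E_6$.

\medskip

\noindent
{\it Example.} Let $X$ be the variety of complete quadrics in $n$
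variables. Then $\bar A=\bQ$. Further, $\bar A_i$ is the cohomology
ring, with doubled degrees, of the Grassmannian of
$\lfloor i/2\rfloor$-planes in a space of dimension
$n_i:=\lfloor i/2\rfloor+\lfloor(n-i)/2\rfloor$. In terms of Gaussian
binomial coefficients,
$$
\gen H^*(X)=t\sum_{i=1}^{n-1}\binom{n_i}{\lfloor i/2\rfloor}_{t^2}
-\sum_{j=1}^{\lfloor n/2\rfloor-1}t^{2j+1}.
$$
For $n=3,4,5$, this equals $2t$, $3t$, $4t+t^3$, respectively.

\subsection{}

We turn to the spaces of minimal rank.

\begin{proof}[Proof of Corollary \ref{min}]
Both numbers to be compared are additive in products, so we may assume
that $G/K$ is irreducible. By \cite[Sec.~3]{Br04} and
\cite[Sec.~1.4]{BJ08}, we may take $T_1=T$, the group $K$ is connected,
its roots are the restrictions of those of $G$, and its Weyl group
$W_K$ acts on $\ft_-$ through the restricted Weyl group. Also,
$\dim\ft_-=r$, and the exceptional case of Lemma \ref{inj} does not
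occur.

By Lemma \ref{fold}, $J^+$ is the product of the positive roots of $K$.
So the Jacobian of the $f_j^+$ with respect to basic invariants of $K$
is a nonzero constant. It follows that the $f_j^+$ generate $A$, that
is, $\bar A=\bQ$. By Theorem \ref{sym}, the boundary Schubert classes
generate $H^*(X)$; by Proposition \ref{chern}, so do the Chern classes
of the $\cV_i(\lambda)$. A minimal system may be extracted from either
family.

Next, $A_i$ is the ring of invariants, on $\ft_+$, of the isotropy
group of $\gamma_i$ in $W_K$. Since the coinvariant algebra of $W_K$
affords the regular representation, $\dim\bar A_i$ is the cardinality
of the orbit $W_K\gamma_i$. So, by Theorem \ref{sym} and Lemma
\ref{inj}, the minimal number of generators equals
$$
\sum_{i=1}^r|W_K\gamma_i|-r.
$$
This is the number of rays of the fan of restricted Weyl chambers minus
its dimension, i.e., the Picard number of the associated toric variety.
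\end{proof}

Here are the polynomials $\gen H^*(X)$ for the irreducible spaces of
minimal rank:
$$
\begin{array}{ll}
K\times K/\diag(K): &
t\sum_{i=1}^r h_i(t)-\sum_{j=1}^r t^{d_j},\\[4pt]
PSL_{2n}/PSp_{2n}: &
t\sum_{i=1}^{n-1}\binom{n}{i}_{t^2}-\sum_{j=1}^{n-1}t^{2j+1},\\[4pt]
PSO_{2n}/PSO_{2n-1}: & t,\\[4pt]
E_6/F_4: & 2t+t^5+t^9.
\end{array}
$$
In the first line, $d_1,\ldots,d_r$ are the degrees of $K$, and $h_i$
is the Poincar\'e polynomial of the quotient of $K$ by its $i$-th
maximal parabolic subgroup.

\subsection{}

We end with three remarks.

\smallskip

\noindent
(i) The graded ring associated with the filtration of the Grothendieck
ring $K(X)$ by codimension of support is a quotient of $\CH^*(X)$. So
Theorem \ref{int} also yields generators of $K(X)$ over $\bZ$: the
structure sheaves of the closures of $B$-orbits in $G/K$, and of the
preimages of Schubert varieties in the boundary divisors. We do not
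obtain the integral relations among them.

\smallskip

\noindent
(ii) The ring of conditions of a symmetric space is the direct limit of
the cohomology rings of its smooth complete toroidal embeddings
\cite{DP85}. Theorems \ref{int} and \ref{pres} and Proposition
\ref{lin} apply to every term of this limit.

\smallskip

\noindent
(iii) The wavefront assumption enters through Lemmas \ref{fib} and
\ref{iso}. Without it, a boundary divisor need not contain a fixed
component which attracts an open subset of $X$ and meets the open orbit
of that divisor. We do not know whether, for an arbitrary smooth
complete toroidal spherical variety, the kernel of the restriction
$\CH^*(X)\to\CH^*(G/K)$ is still generated by preimages of Schubert
varieties in the boundary divisors.

\end{document}
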